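# A short proof of the mirror symmetric Gamma conjecture for del Pezzo surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fang, Wang and Zhou proved the mirror symmetric Gamma conjecture for the Gross–Hacking–Keel mirror of a del Pezzo surface of degree at least 3, for all K-theory classes. We give a short, elementary proof. A monotonicity argument gives the superpotential in closed form. The integral over the positive real locus is the expected area of a random polygon, and the Gamma class appears as a moment generating function. All other classes follow from a single one-variable integral.

## 1. Introduction

### 1.1. The setting

We work in the setting of [FWZ]. Let $Y$ be a del Pezzo surface of degree at least 3, and let $D=\sum D_i$ be an anticanonical cycle with a toric model. Thus $Y$ is obtained from a smooth projective toric surface $\bar Y$ by blowing up $l_i\ge 0$ distinct interior points of each toric divisor $\bar D_i$. The exceptional curves are $E_{i1},\dots,E_{il_i}$, and $D_i$ is the proper transform of $\bar D_i$.

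Let $n_i\in N=\mathbb Z^2$ be the primitive ray generators of $\bar Y$, indexed cyclically and counterclockwise. Write $M$ for the dual lattice and $\wedge$ for the determinant. Then
$$n_{i-1}\wedge n_i=1,\qquad n_{i-1}+n_{i+1}=-(D_i^2+l_i)\,n_i,\qquad D_i^2\ge -1. \tag{1}$$

Fix a Kähler class $\omega=\sum\lambda_iD_i+\sum c_{ij}E_{ij}$ satisfying the standing assumptions [FWZ, (3.1)–(3.5)]:

- all $\lambda_i$ are positive, and $\sum\lambda_iD_i$ is ample;
- for each $i$, the $c_{ij}$ are distinct and lie in $(0,\lambda_i)$;
- $\omega\cdot D_{i-1}>\lambda_i-c_{ij}$ for all $i,j$.

Number the exceptional curves so that $c_{i1}<c_{i2}<\cdots$. Since $\omega\cdot E_{ij}=\lambda_i-c_{ij}$, we have
$$\omega\cdot D_{i-1}>\omega\cdot E_{i1}>\dots>\omega\cdot E_{il_i}>0\quad\text{for all }i. \tag{2}$$
Until Section 6, this is the only property of $\omega$ that we use.

**Walls.** The mirror $(\mathcal X_t,W_t)$ of [GHK] is presented in [FWZ, §§2–3.1] by a scattering diagram in $N_{\mathbb R}$. The initial walls are the lines
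$$\mathfrak d_{ij}=\{x: x\wedge n_i=r_{ij}\}\quad\text{with functions}\quad 1+q_{ij}z^{n_i}.$$
The $q_{ij}$ are formal variables. The $r_{ij}$ are positive, and distinct for fixed $i$.

The Kontsevich–Soibelman algorithm [GPS, proof of Theorem 1.4] makes the diagram consistent by adding rays $x_0-\mathbb R_{\ge0}w$ with functions $1+c\,q^\nu z^w$, order by order. We call $w$ the *exponent* of the wall. By construction, $q^\nu z^w$ is a product of monomials of earlier walls through $x_0$. It is never a power of a single $q_{ij}z^{n_i}$, because one line alone is already consistent.

**Broken lines.** A broken line for $n_i$ is a piecewise linear path coming from infinity. Each segment carries a monomial $c\,q^\nu z^\mu$ and has velocity $-\mu\neq0$. The first segment carries $z^{n_i}$. On crossing a wall with function $f$ and primitive direction $w_0$, the monomial is multiplied by one term of $f^{|\mu\wedge w_0|}$. Functions of overlapping walls are multiplied together.

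Let $\vartheta_i$ be the sum of the final monomials of the broken lines for $n_i$ that end at a generic point of the chamber containing the origin. This sum is independent of the point [CPS, Lemma 4.7]. The chamber gives the torus chart $U=(\mathbb C^*)^2$ of $\mathcal X_t$, on which
$$W_t=\sum_i t^{\lambda_i}\,\vartheta_i\big|_{q_{jk}=t^{c_{jk}}},\qquad \Omega=\frac{dz_1}{z_1}\wedge\frac{dz_2}{z_2}.$$
We do not assume that these sums are finite. That is proved in Section 2.

### 1.2. The theorem

Write $\mathbf i=\sqrt{-1}$, and let $\gamma$ be Euler's constant. The Gamma class $\hat\Gamma_Y$ is the product of $\Gamma(1+\delta)$ over the Chern roots $\delta$ of $TY$. For $F\in K(Y)$ put
$$Z(F)=\int_Y t^{-\omega}\,\hat\Gamma_Y\,(2\pi\mathbf i)^{\deg/2}\operatorname{ch}(F).$$
If $F$ has rank $r$ and first Chern class $L$, then
$$Z(F)=rZ(\mathcal O)-2\pi\mathbf i\;L\cdot\big(\omega\log t+\gamma c_1(Y)\big)+(2\pi\mathbf i)^2\operatorname{ch}_2(F). \tag{3}$$

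**Theorem** ([FWZ, Theorems 1.5 and 6.5]). *There are $\epsilon>0$ and, for all small $t>0$, a homomorphism*
$$\alpha:K(Y)\to\varprojlim_R H_2\big(\mathcal X_t,\{\operatorname{Re}W_t>R\};\mathbb Z\big)$$
*such that for every $F\in K(Y)$,*
$$\int_{\alpha(F)}e^{-W_t}\,\Omega=Z(F)+O(t^\epsilon)\qquad(t\to0^+).$$
*One may take for $\alpha(F)$ the cycles (10) below, which lie in $U$. The formula also holds for the cycles of [FWZ, §5].*

Throughout, $\epsilon>0$ is independent of $t$ and $F$. It may shrink from line to line, so $O(t^\epsilon)$ absorbs powers of $\log t$.

### 1.3. Previous work and what is new

The conjecture goes back to Hosono [H]. Iritani proved it for weak Fano toric orbifolds [I1] and for ambient classes on toric complete intersections [I2]. Abouzaid, Ganatra, Iritani and Sheridan gave a tropical proof for Batyrev mirror pairs [AGIS]. You [Y] treats $\mathcal O$ and $\mathcal O_{\rm pt}$ on Fano varieties, using a variant of the mirror construction and a relative mirror theorem.

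To my knowledge, [FWZ] contains the only previous proof of the theorem above. The proof given here is new, and it replaces each of their three main steps.

1. **The superpotential.** In [FWZ], broken lines are analysed in the infinite scattering diagram of the cubic surface. The potential is then truncated and the discarded terms are controlled. We obtain an exact formula for all the surfaces at once, without computing any scattered ray.
2. **The structure sheaf.** In [FWZ], the plane is cut into an interior, edge pieces, corner pieces and an exterior. These are treated with Mikhalkin's theorem on amoebas, dilogarithm integrals and an estimate from [AGIS]. We use Tonelli's theorem and Euler's integral for $\Gamma$, with no decomposition of the domain.
3. **The other classes.** In [FWZ], exceptional classes need further charts and separate estimates. Here one formula defines $\alpha$ on all of $K(Y)$ inside one chart, and one lemma evaluates it. The same lemma evaluates their cycles.

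Beyond the definition of the model, we use only textbook toric geometry [CLS]. We use no lemma of [FWZ] and no known case of the Gamma conjecture.

Several ingredients have precedents. The "angular momentum" of a broken line is used in [CG+]. Potentials of toric surfaces with nef anticanonical class were computed in [CL] and related to broken lines in [BCHL]. The polygon $\Xi$ below appears in [FWZ], as do tubes and twisted polygons for classes pulled back from $\bar Y$; see also [F, KT]. Section 4 is a probabilistic form of the familiar fact that the Mellin transform of a toric oscillatory integral is a product of Gamma functions [I3, AFW].

## 2. The superpotential

Let $\rho_h=\mathbb R_{>0}n_h$, and let $\sigma_h$ be the closed cone spanned by $n_{h-1}$ and $n_h$.

**Lemma 1.** *Let $x$ be a point of a wall with exponent $w$.*

(a) *We have $x\wedge w>0$. Moreover, some disc about the origin meets no wall.*

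(b) *If $x\in\sigma_h$ and the wall is not one of the lines $\mathfrak d_{hj}$, then $w\wedge n_h<0$.*

*Proof.* (a) On a wall with monomial $q^\nu z^w$ we have $w=\sum\nu_{ij}n_i$ and $x\wedge w=\sum\nu_{ij}r_{ij}$. Indeed, both identities hold on the initial lines, are preserved by multiplying monomials at a point, and persist along a wall. Hence $x\wedge w>0$ and $|x|\ge\min r_{ij}/|n_i|$.

(b) Use induction on the order in which the walls are constructed. Move from $x$ along the wall in the direction $w$. By (a), this motion is counterclockwise about the origin. There are three possibilities.

- We reach $\rho_h$. Then (a) gives $n_h\wedge w>0$.
- We reach the starting point of the wall while still in $\sigma_h$. Then $w$ is a sum of exponents of earlier walls through that point. At most one line $\mathfrak d_{hj}$ passes there, so some other wall occurs in the sum. The claim follows by induction.
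- We stay in $\sigma_h$ forever. Then the wall is an initial line with $w\in\sigma_h$, so $w=n_{h-1}$. This contradicts (a), since $x\wedge n_{h-1}\le0$ on $\sigma_h$. ∎

**Proposition 2.** *Put $\delta_i=1$ if $D_i^2=-1$, and $\delta_i=0$ otherwise. For each $k$, the terms of $W_t$ whose exponent $m$ satisfies $m\wedge n_k>0$ add up to*
$$\Big(t^{\lambda_{k-1}}z^{n_{k-1}}+\delta_{k-1}\,t^{\lambda_{k-2}+\sum_jc_{k-1,j}}\,z^{n_{k-1}-n_k}\Big)\prod_{j=1}^{l_k}\big(1+t^{c_{kj}}z^{n_k}\big). \tag{4}$$

Every $m\ne0$ has $m\wedge n_k>0$ for some $k$, so this determines $W_t$.

*Proof.* Fix $m$ with $m\wedge n_k>0$. Choose the generic endpoint just counterclockwise of $\rho_k$, so that a final segment with exponent $m$ crosses $\rho_k$ inside the disc of Lemma 1(a). We may then regard the broken lines with final exponent $m$ as ending at this point $S\in\rho_k$.

Consider such a broken line for $n_i$, with position $x$ and current exponent $\mu$. The quantity $\mu\wedge x$ is constant on segments, and it decreases at bends by Lemma 1(a). It is positive at $S$. Therefore
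$$\mu\wedge x>0\quad\text{along the whole broken line.} \tag{5}$$
So the line turns counterclockwise, and it passes through $\sigma_{i+1},\sigma_{i+2},\dots$ in this order. We count a bend on $\rho_h$ as occurring in $\sigma_h$.

*Crossing one cone.* Suppose the line enters $\sigma_h$ with $\mu\wedge n_h\le1$ and goes on to reach $\rho_h$. There $\mu\wedge n_h\ge1$, by (5). By Lemma 1(b), this integer drops at every bend in $\sigma_h$ except those on the lines $\mathfrak d_{hj}$, where it is unchanged. Hence $\mu\wedge n_h=1$ throughout the cone, and all bends in the cone are on these lines.

Since $x\wedge n_h$ decreases at unit speed, each $\mathfrak d_{hj}$ is crossed at most once. So in $\sigma_h$ the monomial is multiplied by $\prod_{j\in J_h}q_{hj}z^{n_h}$, for some subset $J_h\subset\{1,\dots,l_h\}$. If the resulting exponent is $\mu=n_{h-1}+an_h$, then (1) gives
$$\mu\wedge n_{h+1}=a-l_h-D_h^2\le a-l_h+1. \tag{6}$$

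*At most two cones are crossed.* The line enters $\sigma_{i+1}$ with $\mu=n_i$, and it reaches $\rho_{i+1}$ with $a=|J_{i+1}|\le l_{i+1}$. By (6) and the previous step, it can go on to $\rho_{i+2}$ only if $|J_{i+1}|=l_{i+1}$ and $D_{i+1}^2=-1$. In that case it enters $\sigma_{i+2}$ with $\mu=n_{i+1}-n_{i+2}$. It then reaches $\rho_{i+2}$ with $a=|J_{i+2}|-1<l_{i+2}$, so it cannot reach $\rho_{i+3}$.

Thus either $i=k-1$, or else $i=k-2$, $\delta_{k-1}=1$ and $|J_{k-1}|=l_{k-1}$. These two cases give the two summands of (4), provided that each subset $J_k$ occurs exactly once in each case.

*Each subset occurs once.* Trace the line backwards from $S$. Then $x\wedge n_k$ increases from $0$ at unit speed. So we meet the lines $\mathfrak d_{kj}$ with $j\in J_k$ in a determined order, and we subtract $n_k$ from $\mu$ at each. In the first case this leaves $\mu=n_{k-1}$, and we are done.

In the second case it leaves $\mu=n_{k-1}-n_k$, at a point where $x\wedge n_{k-1}<0$. This inequality is clear at $S$ if $J_k$ is empty. Otherwise it is (5) for the segment just traced, whose exponent is $n_{k-1}$. From here $x\wedge n_{k-1}$ increases at unit speed, so we meet each $\mathfrak d_{k-1,j}$ once. Subtracting $n_{k-1}$ at each leaves $n_{k-2}$, by (1). ∎

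Define
$$v_{ij}=n_{i-1}+jn_i,\qquad \beta_{v_{ij}}=\lambda_{i-1}+c_{i1}+\dots+c_{ij}\qquad(0\le j\le l_i),$$
and let $V$ be the set of all $v_{ij}$.

**Corollary 3.** *We have $W_t=\sum_{v\in V}a_vz^v$, where $a_v>0$ and $a_v=t^{\beta_v}(1+O(t^\epsilon))$.*

*Proof.* All exponents in (4) lie in $V$, because $n_{k-1}-n_k=v_{k-1,l_{k-1}}$ when $\delta_{k-1}=1$. In that case we also have $\omega\cdot D_{k-1}=\lambda_{k-2}-\lambda_{k-1}+\lambda_k+\sum_jc_{k-1,j}$. So, with $c_{k0}=\lambda_k-\omega\cdot D_{k-1}$, expression (4) equals
$$t^{\lambda_{k-1}}z^{n_{k-1}}\big(1+\delta_{k-1}t^{-c_{k0}}z^{-n_k}\big)\prod_{j=1}^{l_k}\big(1+t^{c_{kj}}z^{n_k}\big).$$
By (2), $c_{k0}<c_{k1}<\dots<c_{kl_k}$. Hence the unique term of lowest order in the coefficient of $z^{v_{kj}}$ is $t^{\lambda_{k-1}+c_{k1}+\dots+c_{kj}}$. ∎

## 3. A toric surface with the cohomology of $Y$

Let $Y'$ be the toric surface whose rays are generated by $V$, and let $C_v$ be its toric divisors. Since $v_{ij}=v_{i,j-1}+n_i$, it is obtained from $\bar Y$ by blowing up, for each $i$, a corner on the proper transform of $\bar D_i$, $l_i$ times in succession.

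Identify the total transform of the $j$-th of these exceptional curves with $E_{ij}$. This identifies the rings $H^*(Y',\mathbb Z)$ and $H^*(Y,\mathbb Z)$. It also identifies the Chern classes, since both surfaces have $c_1=c_1(\bar Y)-\sum E_{ij}$ and $c_2=c_2(\bar Y)+\sum l_i$. With the conventions $E_{i0}=D_{i-1}$ and $E_{i,l_i+1}=0$, we have
$$C_{v_{ij}}=E_{ij}-E_{i,j+1}.$$
Summation by parts and the formula $c(Y')=\prod(1+C_v)$ give
$$\omega=\sum\beta_vC_v,\qquad c_1(Y)=\sum C_v,\qquad\hat\Gamma_Y=\prod\Gamma(1+C_v). \tag{7}$$

Condition (2) says that $\omega\cdot C_v>0$ for all $v$, so **$\omega$ is ample on $Y'$**. We also have $c_1\cdot D_{i-1}\ge1$, and $c_1\cdot E_{ij}=1$ for $1\le j\le l_i$. Hence $c_1\cdot C_v\ge0$ for all $v$, so **$c_1$ is nef on $Y'$**.

We recall the polygon of a real divisor $H=\sum\eta_vC_v$. Let $v^-$ and $v^+$ be the clockwise and counterclockwise neighbours of $v$ in $V$. Define $p_v\in M_{\mathbb R}$ by $\langle p_v,v\rangle=\eta_v$ and $\langle p_v,v^+\rangle=\eta_{v^+}$. Put $m_v=v\wedge(\cdot)\in M$. The relation $v^-+v^+=-C_v^2\,v$ gives
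$$p_v-p_{v^-}=(H\cdot C_v)\,m_v. \tag{8}$$
So the triangle $[0,p_{v^-},p_v]$ has signed area $\frac12\eta_v\,H\cdot C_v$. The sum $\Delta_\eta$ of these triangles is a 2-chain of signed area $\frac12H^2$.

If $H$ is nef, all $p_v$ lie in the polygon
$$P_\eta=\{y\in M_{\mathbb R}:\langle y,v\rangle\le\eta_v\text{ for all }v\in V\}.$$
If $H$ is ample, the $p_v$ are its distinct vertices. In that case $P_\eta$ has one edge for each $v$, and its area is $\frac12H^2$.

## 4. The structure sheaf

Let $\Gamma_+=\mathbb R_{>0}^2\subset U$. It is a relative cycle, since $W_t\to+\infty$ at infinity on it by Corollary 3.

**Proposition 4.** $\displaystyle\int_{\Gamma_+}e^{-W_t}\Omega=Z(\mathcal O)+O(t^\epsilon)$.

*Proof.* Let $\xi_v$, for $v\in V$, be independent random variables with $\mathbb P(\xi_v\ge s)=e^{-s}$ for $s\ge0$. Put
$$\eta_v=\log\xi_v-\log a_v,\qquad H=\sum\eta_vC_v.$$
At the point $z=e^y$ of $\Gamma_+$,
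$$e^{-W_t}=\prod_v\mathbb P\big(\xi_v\ge a_ve^{\langle y,v\rangle}\big)=\mathbb P(y\in P_\eta).$$
By Tonelli's theorem,
$$\int_{\Gamma_+}e^{-W_t}\Omega=\mathbb E\big[\operatorname{Area}P_\eta\big].$$

Euler's integral says that $\mathbb E[\xi_v^{\,s}]=\Gamma(1+s)$. Comparing Taylor coefficients, we may substitute the nilpotent class $C_v$ for $s$. By independence, (7) and Corollary 3,
$$\mathbb E\big[\tfrac12H^2\big]=\mathbb E\int_Ye^H=\int_Y\prod_va_v^{-C_v}\,\Gamma(1+C_v)=Z(\mathcal O)+O(t^\epsilon).$$

It remains to compare the two expectations. The ample cone of $Y'$ is open and contains $\omega$. So there is $\kappa>0$ such that, for small $t$, the class $H$ is ample whenever all $\xi_v$ lie in $[t^\kappa,t^{-\kappa}]$. Thus $\operatorname{Area}P_\eta=\frac12H^2$ outside an event of probability $O(t^\kappa)$.

Both quantities are always $O(\max_v|\eta_v|^2)$, so their $L^2$ norms are $O(\log^2t)$. By Cauchy–Schwarz, their expectations differ by $O(t^{\kappa/2}\log^2t)$. ∎

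## 5. All other classes

Say that $z\in U$ *lies over* $x\in M_{\mathbb R}$ if $|z^m|=t^{\langle x,m\rangle}$ for all $m\in N$. At such a point,
$$|a_vz^v|=t^{\ell_v(x)}(1+O(t^\epsilon)),\qquad\text{where }\ell_v(x)=\beta_v+\langle x,v\rangle.$$
The polygon $\Xi=\{x:\ell_v(x)\ge0\text{ for all }v\}=-P_\beta$ has one edge for each $v$. Over a fixed interior point of $\Xi$ we have $W_t=O(t^\epsilon)$.

Fix $v\in V$, and use the coordinates $u=z^v$ and $u'=z^{v^+}$, in which $\Omega=\frac{du}u\wedge\frac{du'}{u'}$. A *$v$-tube* is a surface swept out by circles $\{u=u(s),\ |u'|=R(s)\}$, oriented by $(s,\arg u')$. The integral of $e^{-W_t}\Omega$ over it is
$$2\pi\mathbf i\int G(u)\,\frac{du}{u}, \tag{9}$$
taken along the path $u(s)$, where $G(u)$ is the mean of $e^{-W_t}$ over the circle. By Cauchy's theorem, $G$ is independent of the radius, and it is holomorphic on $\mathbb C^*$. So (9) depends only on the homotopy class of the path $u(s)$.

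Let $x$ be an interior point of $\Xi$, and let $\theta\in\mathbb R$. Consider the path that follows the arc $u=t^{\langle x,v\rangle}e^{\mathbf i\varphi}$ from $\varphi=\theta$ to $\varphi=0$, and then the real axis to $+\infty$. Let $I_v(x,\theta)$ be the integral (9) along this path.

**Lemma 5.** *For small $t$ there is a $v$-tube $T_v$, starting over $x$, on which $u$ is positive and increases to $+\infty$, and along which $\operatorname{Re}W_t\to+\infty$. Moreover,*
$$I_v(x,\theta)=-2\pi\mathbf i\,\big(\ell_v(x)\log t+\gamma+\mathbf i\theta\big)+O(t^\epsilon).$$

*Proof.* Let $x'$ be the midpoint of the edge $\ell_v=0$ of $\Xi$. Since $c_1=\sum C_v$ is nef, there is $p\in M$ with $\langle p,v\rangle=1$ and $\langle p,v'\rangle\le1$ for all $v'\in V$. Follow the segment from $x$ to $x'$, and then the half-line $x'-sp$, $s\ge0$. Let $T_v$ be the set of points over this path with $u>0$.

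Along the path, $\ell_v$ decreases to $-\infty$. For $v'\ne v$ we have $\ell_{v'}\ge\epsilon$ on the segment and $\ell_{v'}\ge\epsilon+\ell_v$ on the half-line. Putting $y=a_vu>0$, we obtain, uniformly on $T_v$,
$$W_t=y+O\big(t^\epsilon(1+y)\big).$$
For small $t$ it follows that $\operatorname{Re}W_t\to+\infty$ and that
$$e^{-W_t}=e^{-y}+O\big(t^\epsilon(1+y)e^{-y/2}\big).$$

The initial value of $y$ is $y_0=t^{\ell_v(x)}(1+O(t^\epsilon))$. So the error term contributes $O(t^\epsilon|\log t|)$ to (9). The main term is $2\pi\mathbf i$ times
$$\int_{y_0}^\infty e^{-y}\,\frac{dy}y=-\log y_0-\gamma+O(y_0).$$
This proves the formula for $\theta=0$. Along the arc we may use circles lying over $x$, so $G=1+O(t^\epsilon)$ there. The arc therefore contributes $2\pi\mathbf i(-\mathbf i\theta)+O(t^\epsilon)$. ∎

**Definition of $\alpha$.** Fix an interior point $x$ of $\Xi$. Identify the compact torus $\mathbb T$ over $x$ with $M_{\mathbb R}/M$ by taking arguments divided by $2\pi$. On $\mathbb T$, the form $\Omega$ is $(2\pi\mathbf i)^2$ times the area form. The boundary of $T_v$ is $-S_v$, where the circle $S_v\subset\mathbb T$ is the image of the segment $[0,m_v]$.

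Let $F$ have rank $r$ and first Chern class $L=\sum\eta_vC_v$, with $\eta_v\in\mathbb Z$. The points $p_v$ are then integral. By (8), the image of $\Delta_\eta$ in $\mathbb T$ has boundary $\sum(L\cdot C_v)S_v$. Subtract $c_2(F)$ copies of $\mathbb T$ from this image. The result is a chain $\Delta_F$ with the same boundary and with signed area $\frac12L^2-c_2(F)=\operatorname{ch}_2(F)$. Set
$$\alpha(F)=r\,\Gamma_++\sum_{v\in V}(L\cdot C_v)\,T_v+\Delta_F. \tag{10}$$

The boundaries cancel, so this is a relative cycle. A 2-chain in $\mathbb T$ is determined up to homology by its boundary and its signed area. For $\Delta_F$, both are additive in $F$. Hence $\alpha$ is a well-defined homomorphism.

**Proof of the Theorem for the cycles (10).** The divisor $\sum\langle x,v\rangle C_v$ has class zero, so $\sum\ell_v(x)C_v=\omega$. Apply Proposition 4 to $\Gamma_+$ and Lemma 5 to the tubes, and use $W_t=O(t^\epsilon)$ on $\Delta_F$. This gives
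$$\begin{aligned}
\int_{\alpha(F)}e^{-W_t}\Omega&=rZ(\mathcal O)-2\pi\mathbf i\sum_v(L\cdot C_v)\big(\ell_v(x)\log t+\gamma\big)+(2\pi\mathbf i)^2\operatorname{ch}_2(F)+O(t^\epsilon)\\
&=Z(F)+O(t^\epsilon),
\end{aligned}$$
by (7) and (3). ∎

## 6. The cycles of Fang, Wang and Zhou

It remains to prove the last sentence of the Theorem. The map of [FWZ] is defined on line bundles and extended linearly, so it suffices to treat line bundles. Write $L=\bar L+\sum b_{ij}E_{ij}$, with $\bar L$ pulled back from $\bar Y$. Their cycle is
$$\Gamma_{\mathcal O(L)}=\Gamma_{\mathcal O(\bar L)}+\sum_{i,j}\big(\Gamma_{\mathcal O(b_{ij}E_{ij})}-\Gamma_+\big).$$
The summands of $L$ are mutually orthogonal, so by (3) the number $Z(\mathcal O(L))$ decomposes in the same way. We may therefore treat each summand separately.

**Pulled-back classes.** We have $\bar L\cdot C_{n_i}=\bar L\cdot D_i$, and $\bar L\cdot C_v=0$ for the other $v\in V$. The origin is interior to $\Xi$, since all $\beta_v$ are positive. The cycle $\Gamma_{\mathcal O(\bar L)}$ of [FWZ, §5.1] is (10) with $x=0$, up to the choice of $n_i$-tubes over the positive real axis. By (9), that choice does not affect the integral.

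**Exceptional classes.** The chain $\Gamma_{\mathcal O(bE_{ij})}-\Gamma_+$ of [FWZ, §5.2] is $\operatorname{sgn}(b)$ times a sum of $|b|$ discs, each made of a cap and a half-cylinder. Only the centre of each disc lies outside $U$. The rest of the $k$-th disc is an $n_i$-tube. Its path starts at $u=-t^{-c_{ij}}$, winds to $t^{-c_{ij}}$ as the argument goes from $\theta_k=\operatorname{sgn}(b)(2k-1)\pi$ to $0$, and then runs to $+\infty$.

(The signs printed in [FWZ, §5.2] need a small adjustment, which we have made here. Each cap is oriented coherently with its half-cylinder, so that the chain is closed. The sense of winding is the one that gives the term $-\frac12(2\pi\mathbf i)^2b^2$ of [FWZ, §6.3] for both signs of $b$.)

The line $\langle x,n_i\rangle=-c_{ij}$ is the locus $\ell_{v_{i,j-1}}=\ell_{v_{ij}}$. It enters the interior of $\Xi$ at the vertex where both functions vanish. Choose an interior point $x$ on it. Then $\ell_{n_i}(x)=\lambda_i-c_{ij}=\omega\cdot E_{ij}$. By Lemma 5 and the identity $\sum_{k=1}^{|b|}(2k-1)=b^2$, the integral over the chain is
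$$\operatorname{sgn}(b)\sum_{k=1}^{|b|}I_{n_i}(x,\theta_k)=-2\pi\mathbf i\,b\,\big((\omega\cdot E_{ij})\log t+\gamma\big)-\tfrac12(2\pi\mathbf i)^2b^2+O(t^\epsilon).$$
By (3), this equals $Z(\mathcal O(bE_{ij}))-Z(\mathcal O)+O(t^\epsilon)$. The Theorem is proved. ∎
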